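\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{THM}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Fibrations, Divisors and the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pereira's theorem that a compact complex manifold with enough disjoint divisors fibers over a curve. It uses only the maximum principle, basic facts on analytic sets and Stein factorization. We also give self-contained proofs of his companion theorems on divisor classes, smooth hypersurfaces and transcendental leaves.
\end{abstract}

\maketitle

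\tableofcontents

\section{Introduction and Statement of Results}

Throughout, $M$ is a compact connected complex manifold of dimension $n$, not necessarily K\"ahler, and $|D|$ is the support of a divisor $D$. A divisor is \emph{$S^1$-flat} if it has local equations whose quotients are locally constant of modulus one. Such divisors form a subgroup $\Div_{S^1}(M)$ of $\Div(M)$. Following Pereira \cite{P}, we put
\[
 \Gamma(M)=\bigl(\Div(M)/\Div_{S^1}(M)\bigr)\otimes\mathbb Q
\]
and write $[D]$ for the class of $D$. For projective $M$ this is the rational N\'eron--Severi group.

Our main purpose is to give a simple proof of the fibration theorem of \cite{P}.

\begin{THM}\label{T:fib}
Let $D_1,\dots,D_r$ be nonzero effective divisors on $M$ with connected and pairwise disjoint supports. Suppose that their classes span a subspace of $\Gamma(M)$ of dimension at most $r-2$. Then there is a holomorphic map $\rho:M\to C$ onto a smooth projective curve, with connected fibers, which sends each $|D_i|$ to a point. In particular $\rho$ exists when
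\begin{enumerate}
\item $r\ge \dim_{\mathbb Q}\Gamma(M)+2$, or
\item $r\ge 3$ and the classes $[D_i]$ lie on a line through the origin.
\end{enumerate}
\end{THM}

An irreducible hypersurface sent to a point is a component of a fiber, so cases (1) and (2) are Theorems 2 and 3 of \cite{P}. (We use the numbering of the arXiv version.)

For projective manifolds case (2) is due to Totaro \cite{To}, and case (1) goes back to an unpublished result of Vistoli. Bogomolov, Pirutka and Silberstein \cite{BPS} extended Totaro's method, which rests on the Albanese map and the Hodge index theorem, to normal proper algebraic varieties, where they need one divisor fewer in (1). The K\"ahler case is revisited with logarithmic forms in \cite[\S 6]{P2}. For arbitrary $M$, the proof in \cite{P} attaches foliations to two flat divisors and shows that they coincide. To do so it separates compact from transcendental leaves, and it treats the latter by studying the boundary of a leaf, with different arguments for finite and for dense monodromy \cite[Proposition 5.1 and Lemma 6.1]{P}.

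We keep Pereira's two logarithmic forms and their quotient, but we need no information about leaves or monodromy. The forms derive from two pluriharmonic functions $u$ and $v$. Near one of the divisors the levels of $u$ are compact, and maximizing $v$ on these levels shows that the forms are proportional. No Hodge theory, resolution of singularities or Jouanolou-type theorem is used.

The two local tools are not new. Proposition \ref{P:cup} is a form of the cup product lemma of Napier and Ramachandran (\cite[Lemma 2.1]{NR2}, restated in \cite[Lemma 2.6]{NR3}), who use it to map open K\"ahler manifolds to Riemann surfaces. Lemma \ref{L:indet} is the classical step of the Castelnuovo--de Franchis theorem, see \cite{NR1}. Our observation is that these two facts, each proved below in a paragraph, suffice for Theorem \ref{T:fib} on every compact complex manifold. The whole proof is in Sections \ref{S:pot}--\ref{S:fib}.

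The remaining sections are not needed for Theorem \ref{T:fib}. They use the same functions to prove the other results of \cite{P}, namely its Theorems 1, 4 and 5.

\begin{THM}\label{T:fin}
The $\mathbb Q$-vector space $\Gamma(M)$ is finite dimensional.
\end{THM}

As in \cite{P}, we compare $M$ with its algebraic reduction through linear relations among logarithmic forms, a device that goes back to Darboux, Jouanolou and Ghys \cite{Gh}. Here one such relation controls both the horizontal hypersurfaces and the reducible fibers. We therefore need neither a modification of $M$ nor the connectedness of the fibers.

\begin{THM}\label{T:diff}
Let $H_1,H_2\subset M$ be disjoint smooth connected hypersurfaces with linearly dependent classes in $\Gamma(M)$. Then there are positive integers $m_1,m_2$ with $m_1[H_1]=m_2[H_2]$ and connected \'etale $\mathbb Z/m_i$-coverings $\tilde H_i\to H_i$ such that $\tilde H_1$ and $\tilde H_2$ are diffeomorphic.\footnote{The two degrees are interchanged in the statement of \cite[Theorem 4]{P}. We assign them as in its proof.}
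\end{THM}

This was conjectured by Totaro \cite{To}. We follow Pereira's idea of perturbing a closed form until its periods are rational, in the manner of Tischler \cite{Ti}; see also \cite[\S 6]{P2}. Taking the perturbation to vanish near the zeros of the form leaves only finitely many critical values.

A leaf of a codimension one holomorphic foliation, possibly singular, is \emph{transcendental} if no compact hypersurface contains it.

\begin{THM}\label{T:leaf}
Let $L$ be a transcendental leaf of a codimension one holomorphic foliation $\mathcal F$ of $M$. Let $\mathcal H$ be the set of irreducible compact hypersurfaces disjoint from $\overline L$, and put $\gamma=\dim_{\mathbb Q}\Gamma(M)$.
\begin{enumerate}
\item We have $\#\mathcal H\le\gamma+1$. If equality holds, a closed meromorphic $1$-form defines $\mathcal F$.
\item If $M$ is projective, then $\#\mathcal H\le\gamma$. If equality holds, a closed meromorphic $1$-form defines $\mathcal F$ and $h^1(M,\mathcal O_M)\ne0$. So $\#\mathcal H\le\gamma-1$ if $M$ is projective and has no nonzero holomorphic $1$-form.
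\end{enumerate}
\end{THM}

Here too the maximum principle replaces both the resolution of singularities and the discussion of monodromy.

\section{Potentials of flat divisors}\label{S:pot}

We use the maximum principle in the following form: if the restriction of a plurisubharmonic function to an analytic set has a local maximum at a point, then it is constant near that point. In particular a pluriharmonic function is constant on every compact connected analytic set.

\begin{definition}
Let $D=\sum d_EE$ be a divisor with real coefficients. A \emph{potential} of $D$ is a function $u$ on $M\setminus|D|$ which, near every point of $M$, has the form
\[
 u=\sum d_E\log|f_E|+\re k ,
\]
where $f_E$ is a local equation of $E$ and $k$ is holomorphic. We call $D$ \emph{flat} if it has a potential.
\end{definition}

Flat divisors form a real vector space. An integral divisor is flat exactly when it is $S^1$-flat. Indeed, local equations $f$ with quotients of modulus one give the potential $\log|f|$. Conversely, the local equations $e^k\prod f_E^{d_E}$ all have modulus $e^u$, so their quotients are locally constant of modulus one.

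Two potentials of $D$ differ by a pluriharmonic function on $M$, that is, by a constant. Hence
\[
 \omega_D=2\partial u=\sum d_E\frac{df_E}{f_E}+dk
\]
depends only on $D$. It is a closed meromorphic $1$-form with polar set $|D|$ and residue $d_E$ along $E$. For integral $D$ it is the form introduced in \cite[\S 3]{P}.

\section{Two key properties}\label{S:key}

\begin{prop}\label{P:cup}
Let $u,v$ be pluriharmonic functions on a connected complex manifold $W$. If $u^{-1}(t)$ is compact and nonempty for uncountably many $t$, then $\partial u\wedge\partial v=0$.
\end{prop}

\begin{proof}
Suppose that the analytic set $Z=\{\partial u\wedge\partial v=0\}$ is not $W$. For $t$ as in the statement, let $p$ be a maximum point of $v$ on $u^{-1}(t)$. Write $u=\re k$ near $p$, with $k$ holomorphic and nonconstant. The hypersurface germ $Y=\{k=k(p)\}$ at $p$ lies in $u^{-1}(t)$, so $v$ is constant on it by the maximum principle. At the smooth points of $Y$ both $\partial u$ and $\partial v$ vanish on the tangent hyperplane, whence $Y\subset Z$. Thus $Y$ contains a nonempty open subset of an irreducible component $Z_t$ of $Z$, and $u=t$ on all of $Z_t$ by analytic continuation. The components $Z_t$ are therefore distinct. But an analytic set has only countably many irreducible components.
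\end{proof}

\begin{lemma}\label{L:indet}
Let $g$ be a meromorphic germ and $k$ a holomorphic germ at a point $p$ of a complex manifold, both nonconstant, with $dg\wedge dk=0$. Then $g$ is a germ of holomorphic map to $\mathbb P^1$, and $k$ is constant on the fiber of $g$ near $p$.
\end{lemma}

\begin{proof}
Write $g=P/Q$ with $P,Q$ coprime. For $c\in\mathbb C$ let $Y_c$ be the germ of $\{P=cQ\}$ at $p$, possibly empty. No branch of $Y_c$ lies in $\{Q=0\}$, so different $Y_c$ share no branch. At a general point of a branch we have $g-c=z^m$ for a local coordinate $z$ and some $m\ge1$. Then $dz\wedge dk=0$, so $k$ is constant on the branch. Hence
\[
 Y_c\subset\{k=k(p)\}.
\]
The right side has finitely many branches, so some $Y_c$ is empty. Thus $P$ and $Q$ do not both vanish at $p$, which is the first assertion. The second is the inclusion above for $c=g(p)$, after replacing $g$ by $1/g$ if $g(p)=\infty$.
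\end{proof}

\section{Manifolds which fiber over a curve}\label{S:fib}

\subsection{Proof of Theorem \ref{T:fib}}
By hypothesis there are two linearly independent flat combinations of the $D_i$. After renumbering and eliminating one coefficient, we obtain nonzero flat divisors
\[
 A=\sum a_iD_i,\qquad B=\sum b_iD_i,\qquad\text{with } a_1=1,\ b_1=0 .
\]
Let $u$ and $v$ be potentials of $A$ and $B$. Since the $D_i$ are effective and disjoint, near each $p\in M$ there is a nonconstant holomorphic function $k$ with
\begin{equation}\label{E:local}
 u=a_i\log|k|\ \text{ if $p\in|D_i|$ and $a_i\neq0$},\qquad u=\re k\ \text{ if $p\notin|A|$}.
\end{equation}
In the first case $k$ is a local equation of $D_i$. In particular $u$ extends to a continuous map $M\to[-\infty,\infty]$.

Let $U$ be a connected open neighborhood of $|D_1|$ whose closure misses the other $|D_i|$. Both $u$ and $v$ are pluriharmonic on $W=U\setminus|D_1|$. The function $u$ is bounded on $\partial U$ and tends to $-\infty$ along $|D_1|$, so $W\cap u^{-1}(t)$ is compact and nonempty for all $t\ll0$. Proposition \ref{P:cup} gives $\omega_A\wedge\omega_B=0$ on $W$, and hence on $M$.

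Thus $\omega_B=g\,\omega_A$ for a meromorphic function $g$ on $M$. It is nonconstant, because $\omega_A$ has a pole along $|D_1|$ and the nonzero form $\omega_B$ does not. Both forms are closed, so $dg\wedge\omega_A=0$. In the notation of \eqref{E:local} this says that $dg\wedge dk=0$. By Lemma \ref{L:indet}, $g$ is a holomorphic map $M\to\mathbb P^1$ and $u$ is locally constant on its fibers.

Let $\rho:M\to C$ be the Stein factorization of $g$. Then $C$ is a smooth projective curve, $\rho$ is surjective with connected fibers, and $u$ is constant on each fiber of $\rho$. Moreover $u$ is constant on each $|D_i|$: by \eqref{E:local} if $a_i\ne0$, and by the maximum principle if $a_i=0$. If some $|D_i|$ met every fiber, $u$ would be constant on $M$, which it is not. So the connected analytic set $\rho(|D_i|)$ is a point. \qed

\begin{remark}
The proof allows real coefficients $a_i,b_i$. It also shows that $|D_i|$ is a whole fiber when $a_i\neq 0$, since $u$ is infinite on the connected fiber containing it.
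\end{remark}

\section{The dimension of $\Gamma(M)$}\label{S:fin}

\begin{lemma}\label{L:codim}
The flat divisors have finite codimension in $\Div(M)\otimes\mathbb R$. If $M$ is projective, then $\Gamma(M)$ is finite dimensional.
\end{lemma}

\begin{proof}
For each irreducible hypersurface $E$ fix a hermitian metric on $\mathcal O_M(E)$ and a section $s_E$ defining $E$. Put $\varphi_D=\sum d_E\log\|s_E\|$. The form $i\partial\bar\partial\varphi_D$ extends from $M\setminus|D|$ to a smooth closed real $(1,1)$-form $\Theta_D$, linear in $D$. If $\Theta_D=i\partial\bar\partial\chi$ with $\chi$ smooth and real, then $\varphi_D-\chi$ is a potential of $D$.

An exact real $(1,1)$-form can be written $d(\beta+\bar\beta)$ with $\beta$ a $\bar\partial$-closed $(0,1)$-form, and it equals $2i\partial\bar\partial\im f$ if $\beta=\bar\partial f$. So the codimension is at most $b_2(M)+2h^1(M,\mathcal O_M)$. On a projective manifold every exact real $(1,1)$-form equals some $i\partial\bar\partial\chi$, by the $\partial\bar\partial$-lemma. There the Chern class embeds $\Gamma(M)$ in $H^2(M,\mathbb Q)$.
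\end{proof}

\subsection{Proof of Theorem \ref{T:fin}}
We use the existence of an algebraic reduction \cite[\S 3]{Ue}: there are a projective manifold $N$, possibly a point, and a dominant meromorphic map $\psi:M\dashrightarrow N$ such that every meromorphic function on $M$ is pulled back from $N$. The map $\psi$ is holomorphic outside an analytic set of codimension at least two. Divisors and pluriharmonic functions extend across such a set. Hence $\psi^*$ preserves flatness and induces a map $\Gamma(N)\to\Gamma(M)$.

Among the forms $\omega_D$, with $D$ a flat real divisor on $M$, choose a maximal family $\omega_1,\dots,\omega_s$ with nonzero wedge product. For every flat $D$ we then have
\begin{equation}\label{E:span}
 \omega_D=\sum_{j=1}^s(\psi^*g_j)\,\omega_j
\end{equation}
with $g_j$ rational functions on $N$. There is a finite set $\mathcal S$ of irreducible hypersurfaces such that, at a general point of any other irreducible hypersurface $H$, the $\omega_j$ are holomorphic and linearly independent and $\psi$ is a submersion.

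Let $H\notin\mathcal S$. By \eqref{E:span}, $H\subset|D|$ if and only if some $\psi^*g_j$ has a pole along $H$. Since $\psi$ is a submersion at a general point of $H$, there are two possibilities.
\begin{itemize}
\item The image $\psi(H)$ is $N$. Then no $\psi^*g$ has a pole along $H$, so $H$ occurs in no flat divisor.
\item The image $\psi(H)$ is a hypersurface $Y$, and $\ord_H\psi^*g=\ord_Yg$ for all $g$. Then whether $H$ occurs in a given flat divisor depends only on $Y$.
\end{itemize}
For each $Y$ that arises, select one $H_Y\notin\mathcal S$ with image $Y$. Let $\mathcal S'$ be the set of irreducible hypersurfaces which are neither selected nor in $\mathcal S$. By the two statements above, no nonzero flat divisor is supported on $\mathcal S'$. So $\mathcal S'$ is finite, by Lemma \ref{L:codim}.

Finally, $\psi^*Y-H_Y$ is supported on $\mathcal S\cup\mathcal S'$. Hence $\Gamma(M)$ is spanned by this finite set and by the image of $\Gamma(N)$, which is finite dimensional by Lemma \ref{L:codim}. \qed

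\section{Cyclic coverings of smooth divisors}\label{S:diff}

The following standard lemma will be used again in Section \ref{S:leaf}.

\begin{lemma}\label{L:prim}
If $u$ is pluriharmonic near a compact analytic set $Z$, there is a holomorphic function $h$ near $Z$ with $dh=2\partial u$ and $h|_Z=0$.
\end{lemma}

\begin{proof}
The function $u$ is locally constant on $Z$. A local primitive of $2\partial u$ has real part $u$ up to a constant, so it is locally constant on $Z$ too. At each point of $Z$ there is therefore a unique germ of primitive vanishing on $Z$. These germs form a section of $\mathcal O_M$ over the compact set $Z$, and such a section extends to a neighborhood.
\end{proof}

\subsection{Proof of Theorem \ref{T:diff}}
Choose integers $a,b$, not both zero, such that $D=aH_1-bH_2$ is flat. Its potential $u:M\to[-\infty,\infty]$ takes both infinite values, by the maximum principle. So we may assume $a,b>0$. Put $X=M\setminus(H_1\cup H_2)$ and $\omega=\omega_D$, and fix a hermitian metric on $M$. The function $u:X\to\mathbb R$ is proper.

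For suitable local coordinates $z$ defining $H_1$ and $H_2$ we have $\omega=a\,dz/z$ and $\omega=-b\,dz/z$ respectively. Hence the zero set $Z\subset X$ of $\omega$ is compact, and $|\omega|$ has a positive lower bound outside any neighborhood of $Z$. By Lemma \ref{L:prim}, $\theta=\im\omega$ is exact on a neighborhood $V\subset X$ of $Z$.

Consider the classes in $H^1(X,\mathbb R)$ which vanish on $V$ and have periods $a$ and $-b$ on small loops around $H_1$ and $H_2$. They form an affine subspace which contains $[\theta/2\pi]$. It is defined by rational equations, so its rational points are dense in it. By the Gysin sequence
\[
 H^1(M,\mathbb R)\to H^1(X,\mathbb R)\to\mathbb R^2,
\]
its direction space is spanned by finitely many closed real forms on $M$ which are exact on $V$. Subtracting exact forms, we make them vanish on a smaller neighborhood $V'$ of $Z$. We thus find arbitrarily small closed real $1$-forms $\eta$ on $M$, zero on $V'$, such that $\theta+\eta$ has periods in $2\pi\mathbb Q$.

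Take $\eta$ so small that $\omega+i\eta:T_xX\to\mathbb C$ is surjective for all $x\in X\setminus V'$. Let $\ell>0$ be an integer such that $\ell(\theta+\eta)$ has periods in $2\pi\mathbb Z$. Then
\[
 \Psi=\exp\Bigl(\ell\int(\omega+i\eta)\Bigr):X\to\mathbb C^*,\qquad |\Psi|=e^{\ell u},
\]
is a smooth proper map. Its critical set is $Z$, on which it is locally constant by Lemma \ref{L:prim}. So it has finitely many critical values. Their complement is connected, and by Ehresmann's theorem all regular fibers of $\Psi$ are diffeomorphic.

Near a point of $H_1$ write $\eta=d\phi$. With the right additive constant in $\phi$ we have $\Psi=w^{\ell a}$, where $w=ze^{i\phi/a}$. Two such functions $w$ differ locally by multiplication by an $\ell a$-th root of unity. If $\pi$ is a smooth retraction of a neighborhood onto $H_1$, the maps $(\pi,w)$ are local product charts along $H_1$. For small $s$, the fiber $\Psi^{-1}(s)$ lies in finitely many of these charts and is given there by $w^{\ell a}=s$. Hence $\pi$ makes it a principal $\mathbb Z/\ell a$-bundle over $H_1$. In the same way, for large $s$ it is a principal $\mathbb Z/\ell b$-bundle over $H_2$.

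These two bundles have diffeomorphic total spaces, and so the same number $c$ of components. A component of the first and its image in the second are the required coverings, with $m_1=\ell a/c$ and $m_2=\ell b/c$. \qed

\section{Hypersurfaces avoided by a transcendental leaf}\label{S:leaf}

Let $\mathcal F$ and $L$ be as in Theorem \ref{T:leaf}; in particular $n\ge2$. The singular set $S$ of $\mathcal F$ has codimension at least two, and leaves are taken in $M\setminus S$. Put $K=\overline L$, so that $K\setminus S$ is a union of leaves. By a \emph{plaque} we mean a small connected open subset of a leaf.

\subsection{The maximum principle on $K$}
In the next proof, logarithmic poles push a maximum away from $S$. The same device is used on surfaces in \cite[Lemma 5]{CR}.

\begin{lemma}\label{L:max}
Let $\varphi$ be continuous and plurisubharmonic near $p\in K$, and suppose that $\varphi|_K$ has a local maximum at $p$. Then every neighborhood of $p$ contains a plaque lying in $K$ on which $\varphi=\varphi(p)$.
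\end{lemma}

\begin{proof}
Choose coordinates $(z,w)\in\mathbb C^2\times\mathbb C^{n-2}$ centered at $p$ with $S\cap\{w=0\}\subset\{p\}$. Let $B\subset\mathbb C^2$ be a small closed ball around $0$. For $q=(z_0,w_0)\in L$ close to $p$, the set $S$ misses $\partial B\times\{w_0\}$. So it meets $B\times\{w_0\}$ in finitely many points $(s_j,w_0)$. For $\varepsilon>0$ the function
\[
 \varphi+\varepsilon\Bigl(\|z\|^2+\sum_j\log\|z-s_j\|\Bigr)
\]
is finite at $q$, so it attains its maximum on $K\cap(B\times\{w_0\})$ at a point outside $S$. The plaque through that point lies in $K$ and meets $\{w=w_0\}$ in positive dimension. As the function is strictly plurisubharmonic in $z$, the point lies on $\partial B\times\{w_0\}$.

Letting $\varepsilon\to0$, and then $q\to p$, we find $p'\in K\cap(\partial B\times\{0\})$ with $\varphi(p')\ge\varphi(p)$. Since $B$ is small, equality holds and $p'$ is also a local maximum point of $\varphi|_K$. As $p'\notin S$, the maximum principle on a plaque through $p'$ finishes the proof.
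\end{proof}

We can now recover \cite[Proposition 5.1]{P}.

\begin{prop}\label{P:leaf}
If $D\ne0$ is flat and $|D|\cap K=\emptyset$, then $\omega_D$ defines $\mathcal F$.
\end{prop}

\begin{proof}
Suppose not. Then the tangencies between $\omega_D$ and $\mathcal F$ lie in a proper analytic subset $T$ of $M$. Let $u$ be a potential of $D$, and call a plaque \emph{level} if it lies in $K$ and $u$ is constant on it. A level plaque lies in an irreducible component $Y$ of $T$ of dimension $n-1$. By analytic continuation the connected manifold $Y_{\rm reg}\setminus S$ is tangent to $\mathcal F$. It therefore lies in one leaf, and $Y\subset K$. Let $Z\subset K$ be the union of these finitely many $Y$. By Lemma \ref{L:max}, $Z$ contains every point where $u|_K$ attains its maximum.

Take $h$ as in Lemma \ref{L:prim}, defined near the closure of an open neighborhood $U$ of $Z$. A plaque in $K\cap U$ on which $h$ is constant is level, and so lies in $Z$. No plaque of $L$ lies in $Z$, since $L$ is transcendental. As $L$ is dense in $K$, there is therefore a point $q\in L\cap U$ with
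\[
 h(q)\ne0\qquad\text{and}\qquad u(q)>\sup_{K\cap\partial U}u .
\]
So for small $\varepsilon>0$ the function $\varphi=u+\varepsilon\log|h|$ attains its maximum on $K\cap\overline U$ at a point of $U$ where $h\ne0$. Lemma \ref{L:max} gives a plaque in $K\cap U$ on which $h\neq 0$ and $\varphi$ is constant. Since $2\partial\varphi=(1+\varepsilon/h)\,dh$, the function $h$ is constant on this plaque. The plaque thus lies in $Z$, where $h=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T:leaf}}
From here the count is that of \cite{P}. Note that $\mathcal F$ has no nonconstant meromorphic first integral, since $L$ would lie in one of its level hypersurfaces. Let $\lambda$ be the class map from the $\mathbb Q$-vector space with basis $\mathcal H$ to $\Gamma(M)$. By Proposition \ref{P:leaf}, the closed form $\omega_D$ defines $\mathcal F$ for every nonzero $D\in\ker\lambda$.

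If $D,D'\in\ker\lambda$ were independent, then $\omega_{D'}=g\,\omega_D$ with $g$ nonconstant, as the residues show. Since $dg\wedge\omega_D=0$, this $g$ would be a first integral. Hence $\dim\ker\lambda\le1$. So $\#\mathcal H\le\gamma+1$, and equality forces $\ker\lambda\neq0$. This proves (1).

Let $M$ be projective. If $\lambda$ were surjective, some divisor $E$ supported on $\mathcal H$ would differ from an ample divisor by an $S^1$-flat one. Then $\mathcal O_M(E)$ would have a metric of positive curvature. For a meromorphic section $s$ with divisor $E$, the function $-\log\|s\|$ would be strictly plurisubharmonic near $K$. This contradicts Lemma \ref{L:max} at a maximum point on $K$.

So $\#\mathcal H\le\gamma$, and equality gives a nonzero integral flat divisor $D\in\ker\lambda$, with $\omega_D$ defining $\mathcal F$. The Chern class of $D$ is torsion. If $h^1(M,\mathcal O_M)=0$, a multiple of $D$ is therefore the divisor of a rational function $g$. Then $dg/g$ is a multiple of $\omega_D$ and $g$ is a first integral, which is impossible. The last assertion of (2) follows from $h^1(M,\mathcal O_M)=h^0(M,\Omega^1_M)$. \qed

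\end{document}
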